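# An exact model for gravitational collapse of a thick shell with mixed pressure throughout the matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact solutions of the $d$-dimensional Einstein equation with cosmological constant in which a thick spherical shell around a vacuum cavity collapses into a black hole. The mixed-pressure equation of state $p_\parallel+vp_\perp=w\rho$, imposed on a single layer in arXiv:2105.09676, holds at every point of the matter in its rest frame. For $v\ge0$ we show that such a shell can obey the dominant energy condition if and only if $|w|\le1$. In this whole region we prove that our shells of sufficiently small thickness evolve from regular untrapped data to the singularity, with no shell crossing and no locally naked singularity. For $w>0$ both pressures are positive, and unless $v=1+w$ the matter can be taken to be an elastic medium with real, nonzero, subluminal radial sound speed. We finally check that the total energy is conserved.

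## 1 Introduction

Exact models of gravitational collapse go back to the homogeneous dust ball of Oppenheimer and Snyder [1]. Inhomogeneous dust can already produce shell crossings and naked singularities [2,3]. A model with pressure is therefore convincing only if its matter and its causal structure are controlled up to the singularity.

One way to build a model is to cover the spacetime by Eddington–Finkelstein coordinates with a single mass function, as Adler et al. did for light shells [4]. Yokoyama [5] extended this to thick shells of anisotropic fluid with cosmological constant. He introduced the equation of state

$$p_\parallel+v\,p_\perp=w\,\rho ,\tag{1.1}$$

where $\rho$ is the energy density, $p_\parallel$ the transverse (angular) pressure, $p_\perp$ the longitudinal (radial) pressure, and $v\ge0$ and $w$ are constants. He solved (1.1) on one layer near the outer interface and examined the admissible parameters numerically. Aoki and Ovalle [6] recently used the same class of metrics for a filled star. Their model obeys the weak energy condition, but no equation of state is imposed, and the causal nature of the onset of the singularity is left open. For hollow shells this class is too small: we show in appendix A that the shell ansatz of [5] satisfies the null energy condition only for null dust.

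Another way is to solve the equations in the rest frame of the matter and match to vacuum. The case $p_\perp=0$ was integrated by Magli [7] and by Singh and Witten [8]. Giambò, Giannoni, Magli and Piccione [9] included a radial stress that is independent of the radial strain, so that the radial sound speed still vanishes. Expansion-free solutions with a cavity were found in [10], and thick dust shells were expanded in their thickness in [11].

In this paper we take the second approach and solve (1.1) throughout a collapsing shell. The key step is to make $r^{(d-2)(1+v+w)}\rho$ constant on each comoving time slice. This extends the uniform-density ansatz for perfect fluids [12] and reduces the Einstein equation to quadratures. The junction conditions become ordinary differential equations, which we control up to the singularity by comparison with an Israel thin shell [13,14]. This gives the exact parameter region allowed by the dominant energy condition, together with a proof that the singularity is hidden. To our knowledge these are the first exact hollow shells with positive pressures and nonzero subluminal radial sound speed for which this has been proved.

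Section 2 states the result, constructs the solution and determines the parameter region. Section 3 treats the junctions and the causal structure. Section 4 computes the energy defined in [15], and section 5 discusses the limits of the model.

## 2 Model of a collapsing thick shell

We put $n=d-2\ge1$ and $\lambda=2\Lambda/(n(n+1))$, and use units with $16\pi G_N=n$. The metric is $g_{ab}dx^adx^b+r^2d\Omega_n^2$, where $a,b$ run over the time and radial directions. Let $u$ be a future unit timelike radial vector and $e$ the outward unit vector orthogonal to it. We write

$$U=u(r),\qquad \Gamma=e(r),\qquad \nabla_uu=a\,e,\qquad \nabla_eu=H\,e ,$$

and define the Misner–Sharp mass $m$ [16] by

$$\Gamma^2-U^2=1-\lambda r^2-\frac m{r^{n-1}} .\tag{2.1}$$

The $ab$ components of the Einstein equation are

$$T_{ab}=-\frac2r\nabla_a\nabla_br+g_{ab}\Big(\frac2r\nabla^c\nabla_c r+2\lambda-\frac{(n-1)m}{r^{n+1}}\Big).$$

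They imply $\nabla_am=r^n(T_{ab}-T^c{}_c\,g_{ab})\nabla^br$ and

$$T(u,e)=-\frac2r\big(e(U)-H\Gamma\big)=-\frac2r\big(u(\Gamma)-aU\big).\tag{2.2}$$

When (2.2) vanishes there is no heat flux, and $u$ is the rest frame of the matter. In that case

$$e(m)=\rho\,r^n\Gamma,\qquad u(m)=-p_\perp r^nU ,\tag{2.3}$$

and the Bianchi identity reads

$$u(\rho)+(\rho+p_\perp)H+n(\rho+p_\parallel)\frac Ur=0,\tag{2.4}$$

$$e(p_\perp)+(\rho+p_\perp)a+n(p_\perp-p_\parallel)\frac\Gamma r=0.\tag{2.5}$$

The dominant energy condition is $|p_\perp|,|p_\parallel|\le\rho$.

By a *shell* we mean the region between two flow lines of $u$, with $r>0$, with all fields smooth up to the edges, and with $\rho>0$ in the interior. It is joined without surface layers to a vacuum with $m=0$ inside and a vacuum with $m=M$ outside. The junction conditions force $p_\perp=0$ on both edges.

The exterior is described by $f(r)=1-\lambda r^2-M/r^{n-1}$ with $M>0$. We assume that it has a black hole horizon $r_{BH}$, and we fix an initial radius $R_0$ in its static region. Thus $f<0$ on $(0,r_{BH})$ and $f>0$ on $(r_{BH},R_0]$. For $d=3$ this means $\Lambda<0$ and $M>1$.

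As a reference orbit we use a thin shell whose surface pressure is $w$ times its surface density $\mu_0/R^n$ [13,14]. Its radius $R$ has proper-time derivative $U_0$, where

$$\mu_0=\mu_*\Big(\frac{R_0}R\Big)^{nw},\qquad \Gamma_\pm=\frac M{\mu_0}\pm\frac{\mu_0}{4R^{n-1}},\qquad U_0^2=\Gamma_+^2-1+\lambda R^2=\Gamma_-^2-f(R).\tag{2.6}$$

We choose the constant $\mu_*>0$ so that this orbit has no turning point:

$$\Gamma_-(R)>\sqrt{f(R)}\qquad\text{for } r_{BH}\le R\le R_0 .\tag{2.7}$$

Every sufficiently small $\mu_*$ satisfies (2.7). Finally we set

$$\alpha=n-1+2nw,\qquad \theta_*=\max\{1-nw,\;n(1+w)\},$$

and fix a number $\gamma>2\theta_*$.

**Main result.** *Let $|w|<1$ and $v$ be any real number, or let $|w|=1$ and $v\ge0$. For every sufficiently large $\rho_*$ there is a real analytic shell, whose inner edge starts at radius $R_0$ with density $\rho_*$, with the following properties.*

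1. *The equation of state (1.1) and the dominant energy condition hold everywhere. For $w>0$ both pressures are positive in the interior.*
2. *No sphere is trapped initially, and the layers never cross. Every layer reaches a curvature singularity at $r=0$ in finite proper time.*
3. *A black hole with mass parameter $M$ forms, and the causal past of every event stays away from the singularity.*
4. *The velocity and the surface density agree with (2.6) up to a relative error $O(1/\rho_*)$, uniformly down to $r=0$.*
5. *If $\alpha>0$ and $v\ne1+w$, then $\gamma$ can be chosen so that the matter is an elastic medium obeying (1.1) identically. Its radial sound speed satisfies $0<c_s^2<1$ in the interior.*

*Conversely, for $|w|>1$ no shell satisfies both (1.1) and the dominant energy condition.*

We first look at two simpler choices of the pressure. They explain why the mixed case is needed, and the second also gives the converse.

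### 2.1 Transverse pressure only

Suppose $p_\perp\equiv0$, so that $p_\parallel=w\rho$. Then (2.5) gives $a=nw\Gamma/r$, and by (2.2) the quantity $\Gamma r^{-nw}$ is constant along each flow line. On the inner edge (2.1) becomes

$$U^2=\text{const}\cdot r^{2nw}-1+\lambda r^2 .$$

For $w>0$ this is negative at small $r$, so the inner edge never reaches the center, whatever its initial velocity. This is the counterpart for a shell of the central expansion found in [8]. A radial pressure is therefore indispensable when $w>0$.

### 2.2 Longitudinal pressure comparable to the density

Suppose that the dominant energy condition holds and that $\rho\le C|p_\perp|$ for some constant $C$. Along an integral curve of $e$ starting on the inner edge, (2.5) gives $|e(p_\perp)|\le C'|p_\perp|$. Since $p_\perp=0$ on the edge, Gronwall's inequality gives $p_\perp=0$ along the curve. Then $\rho=0$ there, which is a contradiction.

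This excludes the equation of state $p_\perp=w_\perp\rho$ with $w_\perp\neq0$. It also proves the converse in the main result. Indeed, (1.1) and $|p_\parallel|\le\rho$ imply $(|w|-1)\rho\le|v|\,|p_\perp|$, which is a bound of the excluded form when $|w|>1$.

### 2.3 Mixed pressure

We now solve (1.1) exactly. Define

$$\sigma=n(1+v+w),\qquad \kappa=\gamma-\sigma,\qquad \beta=\gamma-n(1+w),$$

and the elementary functions

$$g(x)=\int_1^xs^{-n(v+w)}ds,\qquad \psi(x)=x^{nv}\big(1+\kappa g(x)\big),\qquad \chi(x)=\big(x^{1-n}g\big)' .$$

They satisfy $\psi(1)=\chi(1)=1$, $\psi'(1)=\beta$ and

$$xg'=1+(n+1-\sigma)g,\qquad \psi'=\frac{nv\,\psi}x+\kappa x^{-nw}.\tag{2.8}$$

We use a time coordinate $t$ and the proper distance $\ell$ from the inner edge. The radius and the density of the inner edge will be

$$R=R_0e^{-t},\qquad \rho_1=\rho_*e^{\gamma t}.$$

Let $K(t)>0$ be any function such that $Q^2:=K^2-R^{-2}+\lambda$ is positive, and take $Q>0$. Define $x(t,\ell)$ by

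$$x_{\ell\ell}=A(t,x):=-\lambda x-\tfrac12\rho_1\chi+Q^2\psi\psi',\qquad x(t,0)=1,\quad x_\ell(t,0)=K .\tag{2.9}$$

This is a quadrature, because of the first integral

$$x_\ell^2=R^{-2}-\lambda x^2-\rho_1x^{1-n}g+Q^2\psi^2 .\tag{2.10}$$

The solution is

$$\boxed{\,ds^2=-\frac{N^2}{Q^2}\,dt^2+(d\ell-W\,dt)^2+R^2x^2\,d\Omega_n^2\,}\tag{2.11}$$

where

$$W=-\psi\int_0^\ell\frac{\psi'\,(x-x_t)}{\psi^2}\,d\ell,\qquad N=\frac{x-Dx}{\psi},\qquad D=\partial_t+W\partial_\ell .\tag{2.12}$$

It is valid wherever $x$, $\psi$ and $N$ are positive.

To verify this, we define $T_{\mu\nu}$ from (2.11) by the Einstein equation and take $u=(Q/N)D$ and $e=\partial_\ell$. Differentiating (2.12) gives

$$W_\ell=-N\psi' .\tag{2.13}$$

Since $r=Rx$, we have $Dr=-RN\psi$. Therefore

$$U=-QR\psi,\qquad \Gamma=Rx_\ell,\qquad H=\frac QNW_\ell=-Q\psi' .$$

It follows that $e(U)=H\Gamma$, so the heat flux (2.2) vanishes.

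Comparing (2.10) with (2.1) gives the mass, and (2.8) gives its derivative:

$$m=\rho_1R^{n+1}g(x),\qquad Dm=\rho_1R^{n+1}(1+\kappa g)\big(1-Nx^{-nw}\big).\tag{2.14}$$

The zeros of $\Gamma$ on each slice are isolated, because $x$ is analytic and nonconstant in $\ell$. Hence (2.3) and continuity give

$$\rho=\rho_1x^{-\sigma},\qquad p_\perp=\rho\Big(\frac{x^{nw}}N-1\Big).\tag{2.15}$$

The transverse pressure is determined by (2.4), since $U\neq0$. From (2.15) and (2.8) we have

$$D\rho=\kappa\rho+\sigma\rho\frac{N\psi}x,\qquad (\rho+p_\perp)N\psi'=nv(\rho+p_\perp)\frac{N\psi}x+\kappa\rho .$$

Multiplying (2.4) by $N/Q$ therefore gives

$$\big[\sigma\rho-nv(\rho+p_\perp)-n(\rho+p_\parallel)\big]\frac{N\psi}x=0 .$$

This is exactly (1.1). So the equation of state holds at every point, for every choice of $K(t)$.

### 2.4 Orbit of the shell

At $\ell=0$ we have $W=0$, $N=1$, $m=0$ and $p_\perp=0$, as required of the inner edge. The outer edge $\ell=L(t)$ must be a flow line on which $p_\perp$ vanishes:

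$$\dot L=W(t,L),\qquad Nx^{-nw}\big|_{\ell=L}=1 .\tag{2.16}$$

By (2.14), $m(t,L)$ is then constant. We show that (2.16) determines $K$ and $L$ for all $t\ge0$.

**An equation for the lapse.** Differentiating $N\psi=x-Dx$ in $\ell$ and using (2.13) gives $\psi N_\ell=x_\ell-Dx_\ell$. A second differentiation gives

$$\psi N_{\ell\ell}+\psi'x_\ell N_\ell=(1+N\psi')A+(N\psi-x)A_x-A_t ,\tag{2.17}$$

where $A_t$ is taken at fixed $x$. The data at $\ell=0$ are $N=1$ and $N_\ell=K-\dot K$.

**Scaled variables.** We introduce

$$\epsilon=\frac{K^2}{\rho_1},\quad z=\frac{\rho_1\ell}K,\quad \zeta=\frac{\rho_1L}K,\quad Y=\frac1{R^2K^2},\quad Z=\frac\lambda{K^2},\quad \theta=\frac{\dot K}K ,$$

and $q=Q^2/K^2=1-Y+Z$. Write $x=1+\epsilon y$ and $N=1+\epsilon\nu$. Since $d(Q^2)/dt=2K^2(\theta-Y)$, equations (2.9) and (2.17) become

$$y_{zz}=\hat A:=-\tfrac12\chi+\epsilon\,(q\psi\psi'-Zx),$$

$$\psi\nu_{zz}+\epsilon\psi'y_z\nu_z=(1+N\psi')\hat A+(N\psi-x)\hat A_x+\tfrac\gamma2\chi-2\epsilon(\theta-Y)\psi\psi' .$$

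At $z=0$ we have $y=\nu=0$, $y_z=1$ and $\nu_z=1-\theta$. These equations contain no explicit $t$ and are analytic at $\epsilon=0$, where their solution is

$$y=z-\frac{z^2}4,\qquad \nu=(1-\theta)z+\frac{n-1+nw}4z^2 .$$

Fix a constant $C_1$. By analytic dependence on parameters, there is an $\epsilon_1>0$ such that $y$ and $\nu$ are analytic on the compact box

$$0\le z,\zeta\le5,\qquad |Y|,|Z|\le C_1,\qquad |\epsilon|\le\epsilon_1 .\tag{2.18}$$

Moreover $\nu$ is affine in $\theta$, because its equation is linear and $\theta$ enters only the source and the initial slope. Below, $O(\epsilon)$ denotes $\epsilon$ times a function analytic on (2.18), and we decrease $\epsilon_1$ when necessary. Such terms are bounded by $C|\epsilon|$, with $C$ independent of $t$ and $\rho_*$.

The function

$$S:=\frac{Nx^{-nw}-1}{\epsilon z}$$

is analytic on (2.18) and affine in $\theta$. At $\epsilon=0$ it equals $1-nw-\theta+\alpha z/4$. The second condition in (2.16) is $S=0$ at $z=\zeta$, and it can be solved uniquely for $\theta$. Using also (2.13), we find that (2.16) is the closed analytic system

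$$\frac{\dot K}K=1-nw+\frac\alpha4\zeta+O(\epsilon),\qquad \frac{\dot L}L=-\beta+O(\epsilon).\tag{2.19}$$

With this $\theta$, the function $S$ is divisible by $z-\zeta$, and the quotient is $\alpha/4+O(\epsilon)$. Since $\epsilon z(\zeta-z)=\rho_1\ell(L-\ell)$, equation (2.15) gives

$$\frac{p_\perp}\rho=\rho_1\,\ell\,(L-\ell)\,\Pi,\qquad \Pi=\frac\alpha4+O(\epsilon).\tag{2.20}$$

For $d=4$ and $w=0$ the leading term is $p_\perp=2\pi G_N\rho^2\ell(L-\ell)$, the hydrostatic pressure of a Newtonian slab.

Put $\mu=R^n\rho_1L=R^nK\zeta$. From (2.19) and (2.14) we obtain

$$\frac{\dot\mu}\mu=nw+O(\epsilon),\tag{2.21}$$

$$m(t,L)=R^{n+1}K^2\zeta\Big(1-\frac\zeta4+O(\epsilon)\Big)=\mu RK\big(1+O(\epsilon)\big)-\frac{\mu^2}{4R^{n-1}} .\tag{2.22}$$

**Bounds on the reference orbit.** Let $K_0=\Gamma_+/R$. Let $\zeta_0,Y_0,Z_0,q_0$ be the scaled variables computed from $K_0$ and $\mu_0$. From (2.6),

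$$\zeta_0<4,\qquad \Gamma_+^2\ge\frac M{R^{n-1}},\qquad K_0\le Ce^{\theta_*t}.$$

The second inequality shows that $Y_0$ and $Z_0$ are bounded for $t\ge0$. By (2.7), and because $f<0$ inside the horizon, $q_0=U_0^2/\Gamma_+^2$ is positive. Also

$$q_0\ge1-\frac{(1-\lambda R^2)R^{n-1}}M .$$

As $R\to0$ the right side tends to $1$ for $n\ge2$ and to $1-1/M>0$ for $n=1$. Hence $\inf q_0>0$.

We can therefore fix $\eta>0$ and $C_1$, independently of $\rho_*$, such that the inequalities

$$\Big|\ln\frac K{K_0}\Big|\le\eta,\qquad \Big|\ln\frac\mu{\mu_0}\Big|\le\eta\tag{2.23}$$

imply $0<\zeta<5$, $|Y|,|Z|<C_1$ and $q\ge\frac12\inf q_0$. They also imply

$$\epsilon\le\frac C{\rho_*}\,e^{-(\gamma-2\theta_*)t}.\tag{2.24}$$

For large $\rho_*$, then, (2.23) keeps the solution inside the box (2.18).

**Global existence.** We take $K(0)=K_0(0)$ and determine $\zeta(0)$ from $m(0,L)=M$. At $\epsilon=0$, equation (2.22) has the root $\zeta_0(0)$. This root is simple, since $1-\zeta_0/2=\Gamma_-/\Gamma_+>0$ at $R_0$. The implicit function theorem gives

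$$\zeta(0)=\zeta_0(0)+O(1/\rho_*)<2 .$$

As long as (2.23) holds, we may integrate (2.21) using (2.24) and $\gamma>2\theta_*$. This gives $|\ln(\mu/\mu_0)|\le C/\rho_*$. Since $m(t,L)=M$, equation (2.22) then gives

$$RK=\big(1+O(\epsilon)\big)\Big(\frac M\mu+\frac\mu{4R^{n-1}}\Big),\qquad\text{so}\qquad \Big|\ln\frac K{K_0}\Big|\le\frac C{\rho_*}.$$

The constants do not depend on $t$. For large $\rho_*$ these bounds are strictly better than (2.23). By continuity (2.23) is never violated, and the solution of (2.19) exists for all $t\ge0$.

Throughout the shell $x$, $\psi$ and $N$ equal $1+O(\epsilon)$, and $Q>0$. Thus (2.11) is regular for all $t\ge0$. The velocity is $U=-\sqrt q\,RK\psi$ and the surface density is $\int\rho\,d\ell=(1+O(\epsilon))\mu/R^n$. The same bounds therefore prove property 4.

### 2.5 Energy conditions and absence of shell crossing

By (2.20) we have $|p_\perp|\le C\epsilon\rho$, and $p_\parallel=w\rho-vp_\perp$. For $|w|<1$ the dominant energy condition follows once $\rho_*$ is large.

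At the endpoints we use the sign in (2.20). For $w=1$ we have $\alpha>0$ and $p_\perp\ge0$. For $w=-1$ we have $\alpha<0$ and $p_\perp\le0$. In both cases $v\ge0$ gives $|p_\parallel|=\rho-v|p_\perp|\le\rho$.

If $w>0$, then $\alpha>0$, and both pressures are positive in the interior. The matter then satisfies the strong energy condition as well. This proves property 1.

Label each flow line by its initial position $\xi=\ell(0)$, and let $B=\partial\ell/\partial\xi$ be the radial stretch. By (2.13),

$$D\ln B=W_\ell=-\beta+O(\epsilon).$$

So $B$ is positive and finite at every finite $t$, and the layers never cross.

Along a flow line $d\tau=N\,dt/Q$, and $Q=\sqrt q\,K\ge c/R$ for some $c>0$. Thus $t=\infty$, where $r=0$, is reached in finite proper time. There $T^\mu{}_\nu T^\nu{}_\mu\ge\rho^2$ diverges, and so does the square of the Ricci tensor.

At $t=0$ we have $\Gamma=RK(1-z/2+O(\epsilon))>0$ across the shell, so $0\le m\le M$. Since $r=R_0(1+O(\epsilon))$, it follows that $\Gamma^2-U^2\ge f(r)>0$. No sphere of the shell is trapped initially. In the two vacuum regions the initial slice will be static, so property 2 is proved.

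### 2.6 Elastic matter and sound speed

A spherically symmetric elastic medium is specified by an energy density $\rho(\xi,B,r)$ [7,9]. Its pressures and radial sound speed are

$$p_\perp=-\rho-B\,\partial_B\rho,\qquad p_\parallel=-\rho-\frac rn\,\partial_r\rho,\qquad c_s^2=\frac{\partial_Bp_\perp}{\partial_B\rho}.$$

Direct substitution shows that every medium of the form

$$\rho=r^{-\sigma}\mathcal E(\xi,s),\qquad s=\frac{r^{nv}}B,\tag{2.25}$$

obeys (1.1) identically, with $r^\sigma p_\perp=s\mathcal E_s-\mathcal E$.

For our solution put $\Phi=r^\sigma\rho=\rho_1R^\sigma$ and $P=r^\sigma p_\perp$. Equations (2.8) and (2.13) give

$$D\ln\Phi=\kappa,\qquad D\ln s=\kappa Nx^{-nw}.$$

If $\kappa\neq0$, then $s$ is strictly monotonic along each flow line, so $\Phi=\mathcal E(\xi,s)$ defines an analytic function $\mathcal E$. By (2.15) it satisfies

$$s\mathcal E_s=\Phi\,\frac{x^{nw}}N=\Phi+P .$$

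The solution is therefore a motion of the medium (2.25), and $c_s^2=DP/D\Phi$.

Now assume $\alpha>0$ and differentiate (2.20). Both $D\ln\ell$ and $D\ln(L-\ell)$ are averages of $W_\ell$, so both equal $-\beta+O(\epsilon)$. The derivatives of $z,\zeta,\ln\epsilon,Y,Z$ along $D$ are bounded, so $D\ln\Pi=O(\epsilon)$. Hence $D\ln P=\kappa+\gamma-2\beta+O(\epsilon)$, which gives

$$c_s^2=\frac{p_\perp}\rho\cdot\frac{n(1+w-v)+O(\epsilon)}{\kappa}.\tag{2.26}$$

For $\alpha>0$ we have $\theta_*=n(1+w)$, so $\sigma-2\theta_*=n(v-1-w)$. If $v<1+w$, every admissible $\gamma$ gives $\kappa>0$. If $v>1+w$, we choose $2\theta_*<\gamma<\sigma$, which gives $\kappa<0$. In both cases (2.26) is positive in the interior and at most $C\epsilon$. This proves property 5.

## 3 Causal structure

We first attach the two vacuum regions. The induced metric on an edge is determined by $r(\tau)$. Its extrinsic curvature has eigenvalues $\Gamma/r$ and $a$. By (2.2), $a=u(\Gamma)/U$ both in the matter and in vacuum. It therefore suffices to find a vacuum world tube with the same $r(\tau)$ and $\Gamma(\tau)$.

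The cavity has the static metric with $f_0=1-\lambda r^2$ and time $T$. We place the inner edge at $r=R$ with $dT/d\tau=\Gamma/f_0$. By (2.1) this curve has unit speed and the required $\Gamma$. Along it

$$dT=\frac{|dR|}{\sqrt q\,f_0},$$

so it reaches the center at a finite time $T_*$. The cavity is the region $r\le R$, $T<T_*$.

The exterior has the metric $-f\,dV^2+2\,dV\,dr+r^2d\Omega_n^2$. On the outer edge, $r=r_2(t)$ decreases strictly and $\Gamma^2=U^2+f$. Hence $\Gamma$ stays positive while $f\ge0$, and $|\Gamma|<|U|$ afterwards. So $\Gamma-U>0$ at all times, and we place the edge by

$$\frac{dV}{d\tau}=\frac1{\Gamma-U}.$$

This curve again has unit speed and the required $\Gamma$. Inside the horizon $dV\le2|dr|/|f|$, so the edge reaches $r=0$ at a finite advanced time $V_*$.

For $V\ge V_*$ the spacetime is the vacuum black hole down to its spacelike boundary $r=0$. For $d\ge4$ this is the Schwarzschild curvature singularity, and for $d=3$ it is the usual BTZ boundary. We keep the future of the slice $t=0$, continued by static slices into both vacuum regions. For $\Lambda>0$ we stop at the cosmological horizon.

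We next show that no event sees the singularity. Extend $t$ into the cavity as a function of $T$. Extend it into the part $V<V_*$ of the exterior as a function of $V$, equal to zero before the initial advanced time of the edge. The extended $t$ is continuous and does not decrease along future-directed causal curves.

The region $t\le t_1$ consists of a regular piece of the cavity, a compact piece of the shell, and a piece of the exterior with $r\ge r_2(t_1)>0$. It stays away from the singularity, and it contains the causal past of each of its events.

The remaining events lie in the exterior with $V\ge V_*$. Take one at radius $r_1$, and put $r_c=\min(r_1,r_{BH})$. Along a past-directed causal curve in the exterior, $r$ increases wherever $r<r_{BH}$. The curve therefore has $r\ge r_c$ until it meets the outer edge. It can meet the edge only at $t\le t_1$, where $r_2(t_1)=r_c$, and afterwards it stays in $t\le t_1$. So the singularity is not even locally naked, which proves property 3.

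We also check that no Cauchy horizon has been cut off at $t=\infty$. A radial light ray in the shell obeys $d\ell/dt=W\pm N/Q$. Since $QL=\sqrt q\,\epsilon\zeta$, this gives

$$\frac d{dt}\Big(\frac\ell L\Big)=\pm\frac N{\sqrt q\,\epsilon\zeta}+O(1).$$

For large $\rho_*$ the first term dominates, so every such ray leaves the shell at finite $t$.

A ray in the cavity, continued through the center, meets the inner edge before $T_*$, because that edge is timelike. It then crosses the shell and enters the exterior. Every radial ray thus either ends on the spacelike boundary $r=0$ of the exterior or remains in $r\ge r_{BH}$. The end of the shell is a single corner of the Penrose diagram, where the regular center meets the spacelike singularity.

## 4 Conservation of energy

Following [15], we define the energy as the charge of the current $J^\mu=-T^\mu{}_\nu k^\nu$ for a time evolution vector $k$. We take the Kodama vector [17],

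$$k=\Gamma u-Ue .$$

In the exterior it equals $\partial_V$, the time translation used in [5]. By (2.3),

$$r^nJ=e(m)\,u-u(m)\,e .$$

The right side is the two-dimensional dual of $dm$, so $\nabla_\mu J^\mu=0$. This is Kodama's conservation law. There is no flux through the edges, where $p_\perp=0$.

Let $\Omega_n$ be the volume of the unit sphere. Restoring $G_N$, the charge on any slice that crosses the shell is

$$E=\Omega_n\int_0^L\rho\,\Gamma\,r^n\,d\ell=\frac{(d-2)\,\Omega_n}{16\pi G_N}\,M .$$

This is the mass of the final black hole, in agreement with [5]. Our slices meet the matter before the singularity, so no distributional contribution at $r=0$ is needed.

The proper energy $\Omega_n\int\rho\,r^nd\ell$ behaves differently. It is comparable to $R^{-nw}$ and diverges for $w>0$, because of the work done against the transverse pressure. The factor $\Gamma$, which then becomes negative in the outer layers inside the horizon, compensates this growth.

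## 5 Discussion

We have given an exact thick shell that obeys the mixed-pressure equation of state at every point and collapses into a black hole. For the range $v\ge0$ considered in [5], the region allowed by the dominant energy condition is exactly $|w|\le1$, independently of $d$ and $\Lambda$. The absence of shell crossing and of naked singularities is proved directly, so the auxiliary condition of [5] on the growth of the infinite redshift surface is not imposed.

The case $v=-1$, $w=0$ is also covered. There $p_\parallel=p_\perp$, and $s$ in (2.25) is proportional to the particle density of each layer. For $d\ge4$ we obtain a hollow shell of perfect fluid, with positive pressure and subluminal sound speed, that collapses to a hidden singularity.

The model has several limits:

- The metric (2.11) is exact for any thickness, but the global statements are proved only for sufficiently large $\rho_*$, that is, for small nonzero thickness. We have not computed the threshold.
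- The evolution starts at an arbitrary finite radius, and the density jumps at the edges, as in [1].
- The elastic function $\mathcal E$ is read off from the solution rather than prescribed in advance. Only its radial sound speed has been examined.

It would be interesting to find the largest admissible thickness, to allow a density that vanishes continuously at the edges, and to study the stability of the solution.

## A The null energy condition in the Eddington–Finkelstein ansatz

In this appendix $t$, $F$, $h$ and $\Delta$ have their meaning in [5]. With $V=t+r$, the shell ansatz of that paper is

$$ds^2=-\Big(1-\lambda r^2-\frac m{r^{n-1}}\Big)dV^2+2\,dV\,dr+r^2d\Omega_n^2,\qquad m=M\,F\Big(\frac{V-r+h(r)}\Delta\Big).$$

The function $F$ is $C^1$ and piecewise $C^2$. It equals $0$ for negative argument, increases strictly on $[0,1]$, and equals $1$ beyond. The function $h$ is continuous on $[0,\infty)$ and $C^2$ for $r>0$, with $h(0)=0$. We show that the null energy condition forces $h(r)=r$.

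This is a generalized Vaidya metric [18]. With $\partial_r$ taken at fixed $V$, its stress tensor is

$$T_{ab}=-\varrho\,g_{ab}+\frac{\partial_Vm}{r^n}\,\partial_aV\,\partial_bV,\qquad \varrho=\frac{\partial_rm}{r^n},\qquad \varrho+p_\parallel=-\frac rn\,\partial_r\varrho .$$

Contract it twice with the null vector $b+\hat e$, where $b$ is a unit timelike radial vector and $\hat e$ is a unit angular vector. The result is

$$\varrho+p_\parallel+r^{-n}(\partial_Vm)\,b(V)^2 .$$

A boost makes $b(V)$ arbitrarily small. The null energy condition therefore gives $\partial_r\varrho\le0$.

If $\varrho$ were negative at some point, $m$ would tend to $-\infty$ along the ray $V=\text{const}$ through that point. Hence $\varrho\ge0$. It follows that if $m$ is constant near $r=0$ on such a ray, then $\varrho$ vanishes on the whole ray and $m$ is constant along it.

For $V<0$ we have $m=0$ near $r=0$, and so on the whole ray. Thus $V-r+h(r)\le0$ for every $V<0$, which gives $h(r)\le r$. For $V>\Delta$ we have $m=M$ near $r=0$, and the same argument gives $h(r)\ge r$.

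Therefore $h(r)=r$, and the shell is the null dust of [4]. This is consistent with the conditions checked in the main text of [5], which involve only the density and the flux seen by one radial observer.
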